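\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmi}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Zcal}{{\mathcal Z}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Zip}[2]{\text{$#1$-{\tt Zip}}^{#2}}
\newcommand{\loccit}{{\em loc.\ cit.}}
\DeclareMathOperator{\diag}{diag}

\title{Closed orbits of zip groups and discreteness of fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the discrete fiber theorem of Goldring and
Koskivirta for stacks of $G$-zips, for all zip data and all primes $p$. It is
deduced from the fact that orbits of unipotent groups on affine varieties are
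closed. No use is made of Hasse invariants, flag spaces or Weyl groups, and the
exponent of Frobenius stays fixed.
\end{abstract}

\maketitle

\section*{Introduction}
This paper is concerned with the stacks of $G$-zips of Pink, Wedhorn and Ziegler
\cite{PWZ1,PWZ2}, and with the way their strata behave when the group $G$
changes. A zip datum $\Zcal$ for a connected, reductive $\FF_p$-group $G$
determines a group $E$ which acts on $G$ with finitely many orbits. The stack
$\Zip{G}{\Zcal}$ is the quotient $[E\backslash G]$, and the orbits are its zip
strata. They give rise to the Ekedahl--Oort strata of Shimura varieties.

\subsection*{Discreteness of fibers}
Our aim is a simple proof of the following theorem of Goldring and Koskivirta
\cite[Th.~2 = Th.~5.1.1]{GK}.

\begin{thmi}[Th.~\ref{th-discrete}]\label{intro-discrete}
If a morphism of zip data $f:\Zcal_1\to\Zcal_2$ has central kernel, then every
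fiber of the continuous map
\[
\tilde f:\bigl|\Zip{G_1}{\Zcal_1}\bigr|\longrightarrow\bigl|\Zip{G_2}{\Zcal_2}\bigr|
\]
is discrete.
\end{thmi}

For embeddings of data attached to minuscule cocharacters, the fiber through the
open stratum had been treated by Koskivirta \cite[Prop.~3.4]{Kos}, by comparing
Hasse invariants. The proof in \cite{GK}, which is the only proof of the general
case known to us, builds on that comparison. After a reduction to embeddings, it
uses the group-theoretical Hasse invariants of \cite{GKHasse} on all strata
closures. These are available when the power $p^n$ of Frobenius in the zip datum
is large. The exponent $n$ is therefore raised, and one checks that a
counter-example would survive this change. The last step relies on the
parametrization of strata by Weyl group elements and on a description of the
closure order, obtained in \cite{GK} from the stack of zip flags.

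\subsection*{Closed orbits}
We replace all of these steps by one statement, which needs no hypothesis on the
kernel. Let $H\subset E_2$ be the image of the zip group $E_1$.

\begin{thmi}[Th.~\ref{th-closed}]\label{intro-closed}
For every morphism of zip data and every $g\in G_2$, the orbit $H\cdot g$ is
closed in $E_2\cdot g$.
\end{thmi}

Th.~\ref{intro-discrete} follows by comparing dimensions. The idea behind
Th.~\ref{intro-closed} is to exchange the roles of $H$ and of the stabilizer
$S\subset E_2$ of $g$: in place of $H$-orbits on $E_2/S$, consider $S$-orbits on
$E_2/H$. These are closed, for the following reasons.
\begin{enumerate}
\item The identity component $S^\circ$ is unipotent (Lemma~\ref{lem-stab}).
\item The group $H$ is the stabilizer of a vector in a representation of $E_2$
(Lemma~\ref{lem-vector}).
\item In a representation of a unipotent group, all orbits are closed
(Lemma~\ref{lem-KR}).
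\end{enumerate}

Each of these is proved below in a paragraph, and none is claimed as new. Fact~(1)
is a weak form of the description of stabilizers in \cite[Th.~8.1]{PWZ1}; we read
it off from characteristic polynomials. Fact~(2) says that $H$ is observable in
the sense of Bia{\l}ynicki-Birula, Hochschild and Mostow. The device of
cancelling the character of a line by a tensor product comes from their theory
\cite{BHM}; see also \cite{Gro}. Fact~(3) is the Kostant--Rosenlicht theorem
\cite{Ros}. In the theory of $G$-zips, (1) was used in \cite{Kos} to construct
sections on strata, and both (1) and (3) occur in Yatsyshyn's work on the
affineness of zip orbits \cite{Yat}; see also \cite{WY}. The contribution of this
paper is the observation that the three facts together give
Th.~\ref{intro-closed}, and hence Th.~\ref{intro-discrete}.

\subsection*{Outline}
\S\ref{sec-review} fixes notation and lists the results that we quote.
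Th.~\ref{intro-closed} is proved in \S\ref{sec-closed}. In \S\ref{sec-discrete}
we deduce Th.~\ref{intro-discrete}, recover its application to principal purity,
and comment on the hypotheses.

\section{Review of algebraic groups and zip data}\label{sec-review}
Throughout, $p$ is any prime and $k=\overline{\FF}_p$. Varieties and linear
algebraic groups over $k$ are identified with their $k$-points. In particular,
kernels and stabilizers carry the reduced structure. Representations are
algebraic and finite-dimensional.

\subsection{Algebraic groups}\label{subsec-groups}
We use the following textbook facts, valid in every characteristic.
\begin{enumerate}[(a)]
\item\label{f-orbit} An orbit $C=A\cdot x$ of an algebraic group $A$ is open in
its closure, so the orbits in $\overline{C}\setminus C$ have smaller dimension
than $C$. The orbit map $A\to C$ is open \cite[2.3.3, 5.3.2]{Spr}.
\item\label{f-fixed} A unipotent group fixes a nonzero vector in each nonzero
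representation \cite[2.4.12]{Spr}.
\item\label{f-chev} (Chevalley) Each closed subgroup of a linear algebraic group
$A$ is the stabilizer of a line in some representation of $A$ \cite[5.5.3]{Spr}.
\item\label{f-red} A connected reductive group is the product of a central torus
and its derived group \cite[7.3.1, 8.1.6]{Spr}.
\end{enumerate}

\subsection{Zip data and their strata}\label{subsec-zip}
The conventions are those of \cite[\S1]{GK}. Fix $n\geq1$ and put $q:=p^n$. A
\emph{zip datum} $\Zcal=(G,P,L,Q,M,\varphi^n)$ consists of a connected, reductive
$\FF_p$-group $G$ with Frobenius $\varphi$, and of two parabolic subgroups of
$G_k$ with Levi decompositions $P=U\rtimes L$ and $Q=V\rtimes M$, such that
$\varphi^n(L)=M$. Write $a\mapsto\overline a$ for both projections $P\to L$ and
$Q\to M$. The \emph{zip group} and its action on $G$ are
\begin{equation}
E:=\{(a,b)\in P\times Q \mid \overline b=\varphi^n(\overline a)\},
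\qquad (a,b)\cdot g:=agb^{-1}.
\end{equation}
The formula $\rho(a,b):=(\overline a,\overline b)$ defines a homomorphism
$\rho:E\to E$ with $\rho\circ\rho=\rho$. Its kernel is the unipotent group
$U\times V$, and its image $\{(l,\varphi^n(l))\mid l\in L\}$ is isomorphic to $L$.

One has $\Zip{G}{\Zcal}\simeq[E\backslash G]$ by \cite[Prop.~3.11]{PWZ2}, and the
reader may take this as the definition. The number of $E$-orbits in $G$ is finite
\cite[Props.~7.1, 7.3]{PWZ1}. Thus $|\Zip{G}{\Zcal}|$ is the finite set of
orbits, with the quotient topology. These two results serve only to translate
Th.~\ref{intro-discrete} into a statement about orbits.

\subsection{Morphisms}\label{subsec-morphisms}
Let $\Zcal_1,\Zcal_2$ be zip data with the same $n$. Objects attached to
$\Zcal_i$ carry the index $i$. A \emph{morphism} $f:\Zcal_1\to\Zcal_2$ is a
homomorphism of $\FF_p$-groups $f:G_1\to G_2$ which maps each of
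$P_1,L_1,U_1,Q_1,M_1,V_1$ into its counterpart in $G_2$. It therefore commutes
with $\varphi$ and with the projections to the Levi subgroups. Hence $f\times f$
restricts to a homomorphism $f_E:E_1\to E_2$, and
\begin{equation}\label{eq-equiv}
\rho_2\circ f_E=f_E\circ\rho_1,\qquad
f(e\cdot x)=f_E(e)\cdot f(x)\quad (e\in E_1,\ x\in G_1).
\end{equation}
The pair $(f_E,f)$ induces the morphism of stacks $\tilde f$, which sends the
point $E_1\cdot x$ to $E_2\cdot f(x)$. We set
\[
H:=f_E(E_1).
\]
Being the image of a homomorphism, it is a closed subgroup of $E_2$.

\section{Closed orbits}\label{sec-closed}

\subsection{Stabilizers in the zip group}

\begin{lemma}\label{lem-stab}
Let $\Zcal$ be a zip datum and $S\subset E$ the stabilizer of a point $g\in G$.
Then $S^\circ$ is unipotent.
\end{lemma}

\begin{proof}
Embed $G$ in some $GL_N$ over $\FF_p$, so that $\varphi^n$ raises matrix entries
to the $q$th power. By \S\ref{subsec-groups}\eqref{f-fixed}, the normal unipotent
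subgroup $U$ acts trivially on the composition factors of the $P$-module $k^N$.
So $a$ and $\overline a$ have the same characteristic polynomial for all
$a\in P$, and the same holds in $Q$.

Let $c:GL_N\to k$ be any coefficient of the characteristic polynomial. If
$(a,b)\in S$, then $a=gbg^{-1}$, whence
\[
c(a)=c(b)=c(\overline b)=c(\varphi^n(\overline a))=c(\overline a)^q=c(a)^q .
\]
The regular function $(a,b)\mapsto c(a)=c(b)$ on $S$ thus takes values in the
finite set $\FF_q$, so it is constant on $S^\circ$. Consequently, for
$(a,b)\in S^\circ$, both $a$ and $b$ have the characteristic polynomial of the
identity matrix.
\end{proof}

\subsection{The image of a zip group}

\begin{lemma}\label{lem-vector}
Let $f:\Zcal_1\to\Zcal_2$ be a morphism of zip data. There is a vector $v$ in a
representation of $E_2$ whose stabilizer is $H$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_2$ and $D:=\rho(H)$. By \eqref{eq-equiv}, the group
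$D=f_E(\rho_1(E_1))$ is contained in $H$ and is a homomorphic image of $L_1$. By
\S\ref{subsec-groups}\eqref{f-red} we have $D=Z\cdot[D,D]$ for a central torus
$Z\subset D$. So a character of $D$ is determined by its restriction to $Z$.

By \S\ref{subsec-groups}\eqref{f-chev}, $H$ is the stabilizer of a line $kw$ in a
representation $W$ of $E_2$. Let $\chi$ be the character by which $H$ acts on
this line. For $h\in H$, the element $h^{-1}\rho(h)$ lies in $H\cap\ker\rho$ and
so is unipotent. Therefore
\begin{equation}\label{eq-chi}
\chi(\rho(h))=\chi(h).
\end{equation}

Since $\chi|_Z$ is a weight of the torus $Z$ in $W$, the weight space
$W'\subset W^*$ of $\chi^{-1}|_Z$ has dimension $m\geq1$. It is $D$-stable,
because $Z$ is central in $D$. Let $w'$ span the line
$\bigwedge^mW'\subset\bigwedge^mW^*$. The character of $D$ on this line agrees
with $\chi^{-m}$ on $Z$, hence on all of $D$.

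Now let $E_2$ act on $W^{\otimes m}\otimes\bigwedge^mW^*$, in the usual way on
$W^{\otimes m}$ and through $\rho$ on $\bigwedge^mW^*$. For
$v:=w^{\otimes m}\otimes w'$ we get
\[
ev=(ew)^{\otimes m}\otimes\rho(e)w'\qquad(e\in E_2).
\]
If $e\in H$, then $ev=\chi(e)^m\chi(\rho(e))^{-m}v=v$ by \eqref{eq-chi}.
Conversely, $ev=v$ is an equality of nonzero pure tensors. It forces $ew\in kw$,
that is, $e\in H$.
\end{proof}

\subsection{Closed orbit theorem}
The last ingredient is classical. We include the standard proof
(cf.\ \cite[2.4.14]{Spr}).

\begin{lemma}[Kostant--Rosenlicht]\label{lem-KR}
Let $S$ be a linear algebraic group with $S^\circ$ unipotent. In any
representation of $S$, all orbits are closed.
\end{lemma}

\begin{proof}
An $S$-orbit is a finite union of $S^\circ$-orbits, so we may assume $S=S^\circ$.
Let $C$ be an orbit. The ideal of the proper closed subset
$\overline C\setminus C$ in $k[\overline C]$ is nonzero and is a union of
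representations of $S$. By \S\ref{subsec-groups}\eqref{f-fixed}, it contains a
nonzero invariant function. This function is constant on $C$, hence on
$\overline C$. A nonzero constant vanishes nowhere, so $\overline C\setminus C$
is empty.
\end{proof}

\begin{theorem}\label{th-closed}
Let $f:\Zcal_1\to\Zcal_2$ be any morphism of zip data and let $g\in G_2$. Then
$H\cdot g$ is closed in $E_2\cdot g$.
\end{theorem}

\begin{proof}
Let $S\subset E_2$ be the stabilizer of $g$, and choose $v$ as in
Lemma~\ref{lem-vector}. By Lemmas~\ref{lem-stab} and~\ref{lem-KR}, the orbit $Sv$
is closed. As $H$ is the stabilizer of $v$, we have
\[
HS=\{e\in E_2\mid e^{-1}v\in Sv\},
\]
so $HS$ is closed in $E_2$. But $HS$ is also the preimage of $H\cdot g$ under the
orbit map $E_2\to E_2\cdot g$. This map is surjective and open
(\S\ref{subsec-groups}\eqref{f-orbit}), so the complement of $H\cdot g$ in
$E_2\cdot g$ is open.
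\end{proof}

\section{Discrete fibers and purity}\label{sec-discrete}

\subsection{Discreteness of fibers}
The hypothesis below concerns only the $k$-points of the kernel. It holds in
particular when the scheme-theoretic kernel is central, which is the assumption
made in \cite{GK}.

\begin{theorem}\label{th-discrete}
Let $f:\Zcal_1\to\Zcal_2$ be a morphism of zip data, and assume that the kernel
of $G_1(k)\to G_2(k)$ is central in $G_1(k)$. Then the fibers of
$\tilde f:|\Zip{G_1}{\Zcal_1}|\to|\Zip{G_2}{\Zcal_2}|$ are discrete.
\end{theorem}

\begin{proof}
A finite space whose points are all closed is discrete. So we take $x,y\in G_1$
with
\[
y\in\overline{E_1\cdot x}\qquad\text{and}\qquad f(y)\in E_2\cdot f(x),
\]
and we must show that $E_1\cdot y=E_1\cdot x$. By \eqref{eq-equiv} we have
$f(E_1\cdot x)=H\cdot f(x)$. The continuity of $f$ and Th.~\ref{th-closed} give
\[
f(y)\in\overline{H\cdot f(x)}\cap\bigl(E_2\cdot f(x)\bigr)=H\cdot f(x)=f(E_1\cdot x).
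\]
Hence $y=z\,(e\cdot x)$ with $e\in E_1$ and $z\in\ker f$. Since $z$ is central,
multiplication by $z$ commutes with the action of $E_1$. Thus
$E_1\cdot y=z\,(E_1\cdot x)$ has the same dimension as $E_1\cdot x$. It lies in
the closure of $E_1\cdot x$, so the two orbits are equal by
\S\ref{subsec-groups}\eqref{f-orbit}.
\end{proof}

\subsection{Application to principal purity}
Following \cite{GK}, a \emph{characteristic section} for an orbit $C\subset G$ is
a section over $[E\backslash\overline C]$ of a line bundle on $[E\backslash G]$,
whose non-vanishing locus is $[E\backslash C]$. The zip stratification is
\emph{principally pure} if each orbit has such a section, and \emph{uniformly} so
if one line bundle serves for all orbits.

\begin{corollary}[{\cite[Cor.~5.1.5]{GK}}]\label{cor-pure}
Let $f$ be as in Th.~\ref{th-discrete}. Then principal purity and uniform
principal purity both pass from $\Zcal_2$ to $\Zcal_1$.
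\end{corollary}

\begin{proof}
Let $C_1$ be an $E_1$-orbit and $C_2$ the $E_2$-orbit containing $f(C_1)$. Then
$f$ maps $\overline{C_1}$ to $\overline{C_2}$, and
$\overline{C_1}\cap f^{-1}(C_2)=C_1$ by Th.~\ref{th-discrete}. So a characteristic
section of $\Lcal$ for $C_2$ pulls back to a characteristic section of
$\tilde f^*\Lcal$ for $C_1$.
\end{proof}

\begin{rmk}
In \cite[Cor.~5.2.2]{GK}, this corollary reduces the existence of Hasse
invariants for maximal zip data, including those of Hodge type, to the case of a
maximal parabolic in $GL(V)$. That case remains a separate input, taken from
\cite{GKHasse}. The reduction itself no longer requires Hasse invariants for any
group.
\end{rmk}

\subsection{Counter-examples}
The assumption on the kernel was used only at the end of the proof of
Th.~\ref{th-discrete}. It cannot be omitted. If $G_2$ is trivial, the only fiber
is the irreducible space $|\Zip{G_1}{\Zcal_1}|$, which is not discrete once there
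are two strata.

The assumption $n\geq1$ is what makes Lemma~\ref{lem-stab} work, and the theorems
fail if $\varphi^n$ is replaced by the identity. Take $p=2$, the inclusion
$G_1=Sp_4\subset G_2=GL_4$, and $P_i=Q_i=G_i$, so that the orbits are conjugacy
classes. Use the symplectic form
$\langle\xi,\eta\rangle=\xi_1\eta_3+\xi_2\eta_4-\xi_3\eta_1-\xi_4\eta_2$ and put
\[
u_t:=\begin{pmatrix}1_2&A_t\\0&1_2\end{pmatrix}\in Sp_4,\qquad
A_t:=\begin{pmatrix}t&1\\1&0\end{pmatrix}\qquad(t\in k).
\]
All $u_t$ have Jordan type $(2,2)$, so they are conjugate in $GL_4$. Conjugation
by $\diag(s,s^{-1},s^{-1},s)\in Sp_4$ sends $u_1$ to $u_{s^2}$, so $u_0$ lies in
the closure of the $Sp_4$-class of $u_1$. It does not lie in that class, because
$\langle u_t\xi,\xi\rangle=t\xi_3^2$ vanishes identically only for $t=0$.

\end{document}
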